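\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
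\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We compute the K-theoretic vertex function of a parabolic Hitchin system of any rank and genus, at fixed points given by chains of line bundles, as a sum over elliptic Macdonald functions. In rank two, at the uniformizing Higgs bundle, we identify it with the superconformal index of class $\mathcal S$ and deduce a mirror formula: its cohomological limit is a twisted period of an elliptic hyperplane arrangement.
\end{abstract}

\title{Vertex Functions of Hitchin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
This paper counts rational curves in moduli spaces of Higgs bundles. These spaces, the Hitchin systems, are holomorphic symplectic, so the counts have to be made equivariantly for the $\C^*$ action which scales the Higgs field.

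For hypertoric varieties, McBreen and Shenfeld \cite{MS} showed that the generating series of such counts are twisted periods of a toric hyperplane arrangement. They suggested that quiver varieties and Hitchin systems might have mirror formulas of the same kind. For quiver varieties, integral formulas are supplied by Okounkov's \emph{vertex functions} \cite{Ok, AFO}, the generating series of quasimaps from $\PP^1$. They rest on a presentation of the variety as a symplectic reduction of a vector space, which is not available for Hitchin systems. Quasimaps to Hitchin systems were introduced by Nesterov \cite{Nes}, who concentrated on genus one; see \cite{JT} for recent work on their quantum cohomology. We find that their vertex functions are governed by elliptic functions, the nome being a K\"ahler parameter.

\vspace{4mm}

\noindent
We fix some notation; full definitions are in sections \ref{secmac} and \ref{sechitchin}. Let $\Sigma$ be a smooth projective curve of genus $g$ with a set $S$ of $n$ marked points, where $2g-2+n>0$. Let $\MM$ be the moduli space of stable Higgs bundles of rank $r\ge2$ on $\Sigma$ with a full flag and a nilpotent residue at each marked point, for small parabolic weights. A \emph{chain} is a fixed point of $\MM$ of the form $\cE=\bar L_1\oplus\dots\oplus\bar L_r$, with nonzero maps of line bundles $\bar L_i\to\bar L_{i+1}\otimes\omega_\Sigma(S)$ and with flags $\bigoplus_{j>i}\bar L_j$. Put
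\[
\ell_j=\deg\bar L_j-\deg\bar L_{j+1}\quad(0<j<r),\qquad \ell_0=2g-2+n-\ell_1-\dots-\ell_{r-1}.
\]
The vertex function $V_\cE$ counts quasimaps $\PP^1\to\MM$ sending $\infty$ to $\cE$. It depends on equivariant parameters $q$, rotating $\PP^1$, and $t$, scaling the Higgs field. Its K\"ahler parameters are $p$ and, for each $c\in S$, a vector $x_c=(x_{c,1},\dots,x_{c,r})$ with product $1$. If all the maps in the chain are isomorphisms, $\cE$ is the \emph{uniformizing} Higgs bundle and we write $V_{g,n}$.

Let $\Gamma(v)=(pq/v;p,q)_\infty/(v;p,q)_\infty$ be the elliptic gamma function, and set
\[
\Delta(x)=\prod_{i\ne j}\frac{\Gamma(tx_i/x_j)}{\Gamma(x_i/x_j)},\qquad
\gamma=(p;p)_\infty(q;q)_\infty\Gamma(t),\qquad \eta=\gamma_0/\gamma,
\]
where the subscript $0$ means $p=0$. Integrating over the maximal torus of $SU(r)$, define
\[
\langle F,G\rangle=\eta^{-r}\int F(x)G(x^{-1})\Delta(x)\Big/\int\Delta_0(x).
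\]
Let $\Lambda^+$ be the set of dominant weights of $SU(r)$. The \emph{elliptic Macdonald function} $P_\lambda$, for $\lambda\in\Lambda^+$, is the eigenfunction of the elliptic Ruijsenaars operator which deforms the Macdonald polynomial \cite{LNS}.

\begin{theorem}\label{thmmain}
For every chain $\cE$, in every rank and genus,
\begin{equation}\label{eqmain}
V_\cE=\sum_{\lambda\in\Lambda^+}\langle P_\lambda,P_\lambda\rangle^{g-1}\ \prod_{j=0}^{r-1}C_{\lambda,j}^{\,\ell_j}\ \prod_{c\in S}P_\lambda(x_c).
\end{equation}
The series $C_{\lambda,j}$ do not depend on $g$, $n$ or $\cE$. They are determined by the Ruijsenaars operator through formula \eqref{eqC}.
\end{theorem}

\noindent
The $P_\lambda$ are orthogonal, so the functions $V_{g,n}$ obey the gluing laws of a topological field theory:
\begin{align*}
V_{g+1,n}&=\big\langle V_{g,n+2}(\dots,x,x^{-1}),1\big\rangle,\\
V_{g+g',n+n'}&=\big\langle V_{g,n+1}(\dots,x),V_{g',n'+1}(\dots,x)\big\rangle.
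\end{align*}

\vspace{4mm}

\noindent
In rank two the sum can be evaluated. Write $x$ for $(x,x^{-1})$. Let $\Upsilon$ be a connected trivalent graph of genus $g$ with legs labelled by $S$. It has $N=3g-3+n$ internal edges. Attach a variable $x_e$ to every edge, and let $x_v,x_v',x_v''$ be the variables on the three half-edges at a vertex $v$. The \emph{superconformal index} of the corresponding theory of class $\mathcal S$ is the integral \cite{GPRR, GRR}
\[
\mathcal I_\Upsilon=\int_{|x_e|=1}\ \prod_v\prod_{\pm,\pm,\pm}\Gamma\Big(\sqrt{pq/t}\;x_v^{\pm1}x_v'^{\pm1}x_v''^{\pm1}\Big)\prod_{e\text{ internal}}\frac{\gamma\,\Delta(x_e)}{2}\frac{dx_e}{2\pi i x_e}.
\]
(The parameter called $t$ in \cite{GRR} is our $pq/t$.)

\begin{theorem}\label{thmindex}
For $r=2$ and every $\Upsilon$ we have $V_{g,n}=\eta^{1-g}\,\mathcal I_\Upsilon/(\mathcal I_\Upsilon|_{p=0})$.
\end{theorem}

Let $\theta(v)=(v;p)_\infty(p/v;p)_\infty$. The function
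\[
Y=\prod_{e\text{ internal}}\theta(x_e^2)\theta(x_e^{-2})\Big/\prod_v\prod_{\pm,\pm}\theta\big(p^{1/2}x_vx_v'^{\pm1}x_v''^{\pm1}\big)
\]
turns out to be rational on the abelian variety $(\C^*/p^\Z)^N$, and its divisor is an elliptic hyperplane arrangement. Let $V^{\rm coh}_{g,n}$ be the cohomological vertex function, and $\hbar$ the ratio of its two equivariant parameters. Our mirror formula is the following.

\begin{theorem}\label{thmmirror}
For $r=2$ and generic $\hbar>0$,
\[
V^{\rm coh}_{g,n}=(p;p)_\infty^{(2g-2)\hbar}\binom{2\hbar}{\hbar}^{-N}\int_{|x_e|=1}Y^{\hbar}\prod_{e\text{ internal}}\frac{dx_e}{2\pi ix_e}.
\]
\end{theorem}

\noindent
Thus the formula of \cite{MS} has an analogue for Hitchin systems, with the toric arrangement replaced by an elliptic one. We stress what is not proved here. We count quasimaps and do not carry out the wall-crossing to stable maps. We treat only chains. For $r\ge3$ we obtain the sum \eqref{eqmain} but no integral.

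\vspace{4mm}

\noindent
Several parts of this picture were anticipated in physics. Gaiotto, Rastelli and Razamat \cite{GRR} predicted that the index of class $\mathcal S$ is a sum of the shape \eqref{eqmain}, and a derivation of this topological field theory from six dimensions was posed as a problem in \cite{GRRY}. Links between the index and instanton counting were proposed in \cite{CJW} and tested to low order in \cite{KNR}. That the local factor $I$ of section \ref{secloc} is a Ruijsenaars eigenfunction was conjectured in \cite{BKK, Sh}. The cohomological version is due to Negu\c t \cite{Neg}, and the recent preprint \cite{RS} treats the K-theoretic statement using $qq$-characters. We give a short independent proof of this step, because we need the orthogonality relation that comes with it. The new points are the normalization of $I$ and the identities for curve counts stated above.

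The proof begins as in Vafa--Witten theory and the theory of local curves \cite{GT, La, Mo}: localization and the argument of \cite{EGL} express $V_\cE$ through a few universal series. We determine these by computing on $\PP^1$ with two and with three marked points. There, certain sums are integrals over projective Quot schemes, so they have no poles and can be evaluated at infinity. This use of rigidity follows \cite{GL, Ok}; see \cite{BFS} for the local factor at $p=0$.

\vspace{4mm}

\noindent
Sections \ref{secmac} and \ref{sechitchin} contain background on Macdonald functions and on quasimaps. Section \ref{secloc} carries out the localization. Theorem \ref{thmmain} is proved in section \ref{secmain}, and Theorems \ref{thmindex} and \ref{thmmirror} in section \ref{secmirror}. The appendix constructs the universal series.

\section{Macdonald functions}\label{secmac}

\subsection{Notation}
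Put $y=t/q$, $\KK=\mathbb Q(q,y^{1/2})$ and $\FF=\KK(s_1,\dots,s_r)$. Let $t^\rho=(t^{r-1},\dots,t,1)$. For $\nu\in\Z^r$ write $sq^\nu=(s_iq^{\nu_i})_i$, $|\nu|=\sum\nu_i$ and $\varpi_j(\nu)=\nu_1+\dots+\nu_j-j|\nu|/r$. A bar on a vector reverses it, and $\pi$ rotates it: $\pi s=(s_2,\dots,s_r,s_1)$. For the variables $x$ we set instead $\pi x=(x_2,\dots,x_r,px_1)$, and we put $x^*=(x_r^{-1},\dots,x_1^{-1})$. We write $\CT$ for the constant term in $x$, and $\Exp$ for the plethystic exponential in $p,q,y^{1/2},x$. Define
\begin{gather*}
b=y^{-1/2}\frac{1-t}{1-q},\qquad \{v\}_d=y^{-d/2}\frac{(tv;q)_d}{(qv;q)_d}\quad(d\in\Z),\\
m_\nu(s)=\prod_{i>j}\{s_i/s_j\}_{\nu_i-\nu_j},\qquad \nn_\nu(s)=m_\nu(s)\,m_{\bar\nu}(\bar s).
\end{gather*}
Note that $m_{\lambda+\mu}(s)=m_\lambda(s)m_\mu(sq^\lambda)$.

Let $\cX=\FF[[x_2/x_1,\dots,x_r/x_{r-1}]][x^{\pm1}]$, and let $T_{i}$ be the shift $x_i\mapsto qx_i$. The operator
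\[
D_s=\sum_{i=1}^r s_i\,t^{i-r}\prod_{j\ne i}\frac{\theta(tx_i/x_j)}{\theta(x_i/x_j)}\;T_{i}=\sum_{k\ge0}p^kD_s^{(k)}
\]
acts on $\cX[[p]]$. At $s=t^\rho$ it is the elliptic Ruijsenaars operator.

\subsection{The trigonometric case}
The operator $D^{(0)}_s$ is triangular on the monomials $x^\nu$, with distinct diagonal entries $\sum s_iq^{\nu_i}$. It therefore has a unique eigenfunction $f(s;x)\in\cX$ with leading term $1$. The coefficients of $f$ are regular at every point $s=t^\rho q^\nu$, and for dominant $\nu$ the series $x^\nu f(t^\rho q^\nu;x)$ is the Macdonald polynomial $P^0_\nu$. The terms of $f$ involving only $x_{a+1}/x_a$ are given by the case $r=2$:
\begin{equation}\label{eqrank2}
\sum_{j\ge0}\{1\}_j\,\{s_{a+1}/s_a\}_j\,(x_{a+1}/x_a)^j .
\end{equation}
For $\nu\in\Z^r$ set $\phi_\nu=m_\nu(s)\,x^\nu f(sq^\nu;x)$, and let $\cM\subset\cX$ be the space of finite $\FF$-linear combinations of the $\phi_\nu$. With $\sigma=sq^\nu$, the elementary symmetric functions act by
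\begin{equation}\label{eqpieri}
e_k(x)\,\phi_\nu=\sum_{|J|=k}\ \prod_{i\in J,\,j\notin J}\frac{y^{1/2}\sigma_j-y^{-1/2}\sigma_i}{\sigma_j-\sigma_i}\ \phi_{\nu+1_J}.
\end{equation}
Indeed, after division by $m_\nu x^\nu$ each coefficient of this identity is rational in $\sigma$. On the Zariski dense set $\sigma=t^\rho q^\lambda$, with $\lambda$ strictly dominant, it is the Pieri rule \cite[VI.6]{Mac}.

At $s=t^\rho$ both $m_\nu$ and $\nn_\nu$ are finite, and the factors $\{t^{-1}\}_{\nu_{i+1}-\nu_i}$ make them vanish exactly when $\nu$ is not dominant. So $\phi_\nu$ specializes to $m_\nu P^0_\nu$ or to $0$, and Macdonald's norm formula \cite[VI.9]{Mac} reads
\begin{equation}\label{eqnorm0}
\langle\phi_\nu,\phi_{\nu'}\rangle_0=\delta_{\nu\nu'}\,\nn_\nu\qquad(s=t^\rho,\ |\nu|=|\nu'|).
\end{equation}

\subsection{The elliptic case}
By perturbation theory, an eigenfunction of $D_s$ in $\cX[[p]]$ with given nonzero reduction modulo $p$ is unique up to a factor in $1+p\FF[[p]]$.

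\begin{lemma}\label{lemu}
There is a unique eigenfunction $\sum_{|\mu|=0}u_\mu(s)\phi_\mu\in\phi_0+p\cM[[p]]$ of $D_s$ with $\sum_\mu u_\mu=1$. It satisfies $u_{\tau\mu}(\tau s)=u_\mu(s)$ for every permutation $\tau$, and the $u_\mu$ are regular at all points $t^\rho q^\lambda$.
\end{lemma}

\begin{proof}
Write $D^{(0)}_s=\sum_i\alpha_iT_{i}$. Each $D_s^{(k)}$ is a combination of the operators $\sum_i\alpha_ix_i^lT_{i}$, $l\in\Z$, whose coefficients are symmetric Laurent polynomials independent of $s$. For $l\ne0$ this operator is $(q^l-1)^{-1}[D_s^{(0)},\sum_ix_i^l]$. By \eqref{eqpieri}, $D_s^{(k)}$ therefore acts on $\cM$ by
\[
\phi_\nu\mapsto\sum_\mu d_\mu(sq^\nu)\phi_{\nu+\mu},\qquad d_{\tau\mu}(\tau s)=d_\mu(s),
\]
with poles only at $s_i\in q^\Z s_j$. Solve for the eigenfunction order by order in $p$, and divide by the sum of its coefficients. The procedure is symmetric. The only new denominators are $\sum_is_i(q^{\mu_i}-1)$ with $\mu\ne0$, and these do not vanish at $t^\rho q^\lambda$.
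\end{proof}

Let $\iota(s)=\CT\sum_\mu u_\mu\phi_\mu\in1+p\FF[[p]]$. For dominant $\lambda$ and $s=t^\rho$, the eigenfunction $\sum_\mu u_\mu(sq^\lambda)\phi_{\lambda+\mu}$ is a series in $p$ whose coefficients are symmetric Laurent polynomials. It equals $m_\lambda(t^\rho)\,\iota(t^\rho q^\lambda)P_\lambda$, where, as in \cite{LNS}, the coefficient of $x^\lambda$ in $P_\lambda$ is $1$. The constants of Theorem \ref{thmmain} are
\begin{equation}\label{eqC}
C_{\lambda,j}=\ee\;p^{\varpi_j(\lambda)}\;m_{\pi^j\lambda}(\pi^jt^\rho)\;\iota\big(\pi^j(t^\rho q^\lambda)\big),
\end{equation}
where
\[
\ee=\Exp\Big(\frac{bp}{1-p}\sum_{i<j}\big(y^{j-i-1/2}+y^{i-j+1/2}\big)\Big).
\]
From the definition of $\Gamma$ we also record
\begin{equation}\label{eqeta}
\eta=\Exp(\alpha),\qquad \frac{\Delta}{\Delta_0}=\Exp\Big(-\alpha\sum_{i\ne j}\frac{x_i}{x_j}\Big),\qquad \alpha=\frac{bp\,(y^{1/2}+y^{-1/2})}{1-p}.
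\end{equation}
In particular $\ee=\eta$ when $r=2$.

\section{Hitchin systems}\label{sechitchin}

\subsection{Parabolic Higgs bundles}
Let $\cC\to\Sigma$ be the root stack of order $r$ along $S$, with canonical bundle $\omega_\cC$. Points of $\MM$ are bundles $\cE$ on $\cC$, with regular isotropy representation at each marked point, together with a map $\Phi:\cE\to\cE\otimes\omega_\cC$. A line bundle on $\cC$ has the form
\[
L=\bar L\Big(\sum_{c\in S}\frac{k_c(L)-1}{r}\,c\Big),\qquad k_c(L)\in\{1,\dots,r\},
\]
with $\bar L$ pulled back from $\Sigma$. We consider tuples $L_1,\dots,L_r$ for which every map $k_c:i\mapsto k_c(L_i)$ is a permutation, and we write $d_i=\deg\bar L_i$.

A chain is such a tuple with all $k_c$ equal to the identity, together with nonzero maps $\Phi_i:L_i\to L_{i+1}\otimes\omega_\cC$. We assume that $\varpi_j(d)>0$ for $0<j<r$, which is the condition for stability at all small weights. The sum \eqref{eqmain} then converges $p$-adically, since $\sum_j\ell_j\varpi_j(\lambda)=\sum_j(\lambda_j-\lambda_{j+1})\varpi_j(d)$.

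Curve classes are recorded in the numerical Grothendieck group of $\cC$, by the character
\[
z^{[L]}=z_0\,p^{\deg\bar L}\prod_{c\in S}x_{c,k_c(L)}.
\]
An ordinary point has weight $p$. The $r$ simple sheaves at a marked point have weights $x_2/x_1,\dots,x_r/x_{r-1},px_1/x_r$.

\subsection{Quasimaps}
Let $w$ be the coordinate on $\PP^1$. As a function it has weight $q^{-1}$, and Higgs fields have weight $t^{-1}$. A chain is made equivariant by giving $L_i$ the weight $s_i^{-1}$, where $s=t^\rho$.

A \emph{quasimap based at $\cE$} is a torsion-free sheaf $\cF$ on $\cC\times\PP^1$ with a map $\Phi:\cF\to\cF\otimes\omega_\cC$ and an isomorphism of its fibre over $\infty$ with $\cE$. We identify $\cF$ with $\cF\otimes\cO_{\PP^1}(1)$. Equivalently, it is a based map from $\PP^1$ to the rigidified stack of Higgs sheaves \cite{Nes}. Its degree is $\beta=-[R\,\mathrm{pr}_{\cC*}\cF(-\infty)]$, taken modulo $[\cE]$.

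The deformation complex of $(\cF,\Phi)$ is that of Vafa--Witten theory \cite{TT}, twisted by $-\infty$. It is a perfect obstruction theory, by Serre duality and because all endomorphisms of $(\cF,\Phi)$ are scalars. Its class is $\cT-y^{-1}\cT^\vee$, where
\begin{equation}\label{eqT}
\cT=-R\Hom(\cF,\cF(-\infty))=\frac{\chi(\cF_\infty,\cF_\infty)-\chi(\cF_0,\cF_0)}{1-q^{-1}}.
\end{equation}
The second expression holds on fixed loci, by localization on $\PP^1$. In it $\cF_0$ and $\cF_\infty$ are the fibres, and $\chi$ is $R\Hom$ along $\cC$.

\begin{definition}
Impose $\prod_ix_{c,i}=1$ and $z_0=p^{-|d|/r}$, so that $z^{[\cE]}=1$. The \emph{vertex function} is
\[
V_\cE=\sum_\beta z^\beta\,\chi\Big(QM_\beta,\ \cO^{\rm vir}\otimes(-y^{-1/2})^{\rk\cT}\det\cT^\vee\Big),
\]
where the Euler characteristic is defined by virtual localization.
\end{definition}

\noindent
Up to its sign, the twist is a square root of the virtual canonical bundle. So this is the symmetrized vertex of \cite{Ok}, restricted to the point $\cE$.

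\section{Localization}\label{secloc}

\noindent
In this section $L_1,\dots,L_r$ is any tuple as above, and the $s_i$ are independent variables unless stated otherwise.

\subsection{Graded sheaves}
Let $\cP$ be the scheme of $r$-tuples of graded submodules of finite colength
\[
G_i=\bigoplus_{k\ge0}w^kG_{ik}\subset L_i[w].
\]
We have $G_{ik}=L_i(-\sum_{l\ge k}\mathsf D_{il})$ for arbitrary effective divisors $\mathsf D_{il}$ on $\cC$. Such a divisor is a divisor on $\Sigma$ plus a fractional part supported on $S$. Hence the components of $\cP$ are products of symmetric powers of $\Sigma$. For $\cF=\bigoplus s_i^{-1}G_i$, write \eqref{eqT} as
\[
\cT(s)=\sum_{i,j}\sum_{l\in\Z}\frac{s_i}{s_j}\,q^{-l}\,\cN_l(G_i,G_j).
\]
The next lemma is a version of the construction of the Ext bundle in \cite{CO}.

\begin{lemma}\label{lembundle}
For $l\ge0$, $\cN_l(G_i,G_j)$ is the class of the vector bundle of degree $l$ homomorphisms $G_i\to L_j[w]/G_j$. Moreover $\cN_{-1-l}(G_j,G_i)=\cN_l(G_i,G_j\otimes\omega_\cC)^\vee$.
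\end{lemma}

\begin{proof}
Let $Q_k=L_j/G_{jk}$, a torsion sheaf. By \eqref{eqT}, $\cN_l$ is the class of the complex of vector bundles
\[
\bigoplus_k\Hom(G_{ik},Q_{k+l})\to\bigoplus_k\Hom(G_{ik},Q_{k+l+1}),\qquad (h_k)\mapsto(wh_k-h_{k+1}w).
\]
The map is triangular and $w:Q_k\to Q_{k+1}$ is onto, so the map is onto. The second claim is Serre duality.
\end{proof}

Thus $\cT(s)$ is a vector bundle, and its part of weight $1$ is the tangent bundle of $\cP$. Let $\cc$ be the multiplicative characteristic class which sends a line bundle of weight $v$ and Chern class $\xi$ to
\[
y^{-1/2}\frac{1-yve^\xi}{1-ve^\xi},\qquad\text{multiplied by $\xi$ if $v=1$.}
\]
Fix an unmarked point $o\in\Sigma$ and let $U_i=\sum_{k\ge0}q^k(G_{ik}^\vee-G_{i,k-1}^\vee)|_o$, where $G_{i,-1}=0$. Define
\[
Z(s)=\int_\cP z^{\sum[L_i/G_{ik}]}\,\cc(\cT(s)),
\]
and let $Z_i(s)$ be the same integral with $\operatorname{ch}U_i$ inserted.

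The coefficients of these series lie in the $\KK$-algebra $\cR$ generated by the functions $(1-q^ls_i/s_j)^{-1}$, for $i\ne j$ and $l\in\Z$. Each element of $\cR$ has a finite limit in every \emph{chamber} $s_{\tau(1)}\gg\dots\gg s_{\tau(r)}$. We will use repeatedly that a Laurent polynomial with a finite limit in every chamber is constant.

For $\lambda\in\Z^r$ and $\cF=\bigoplus s_i^{-1}w^{\lambda_i}G_i$, formula \eqref{eqT} gives
\[
\cT=\cT(sq^\lambda)+\sum_{i\ne j}\chi(L_i,L_j)\,\frac{s_i}{s_j}\,\frac{1-q^{\lambda_i-\lambda_j}}{1-q^{-1}}.
\]
The value of $\cc$ on the last sum is
\begin{equation}\label{eqPi}
\Pi_\lambda(s)=\prod_{i\ne j}\{s_i/s_j\}_{\lambda_i-\lambda_j}^{\,g-1+d_i-d_j+\#\{c\,:\,k_c(i)>k_c(j)\}},
\end{equation}
the exponent being $-\chi(L_i,L_j)$. We abbreviate $z^\lambda=z^{\sum\lambda_i[L_i]}$.

\subsection{Fixed quasimaps}

\begin{proposition}\label{proploc}
For a chain, $V_\cE=\sum_{\lambda\in\Lambda^+}z^\lambda\,\Pi_\lambda(t^\rho)\,Z(t^\rho q^\lambda)$.
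\end{proposition}

\begin{proof}
A fixed quasimap splits into $t$-weight spaces of rank one, and it is constant over $\PP^1\setminus0$. So $\cF=\bigoplus w^{\lambda_i}G_i\subset\cE[w^{\pm1}]$, and the only condition is that $\Phi$ preserves $\cF$. This forces $\lambda$ to be dominant. For dominant $\lambda$, the fixed locus is the zero scheme in $\cP$ of the section $(w^{\lambda_i-\lambda_{i+1}}\Phi_i)_i$ of
\[
\cN=\bigoplus_i\cN_{\lambda_i-\lambda_{i+1}}(G_i,G_{i+1}\otimes\omega_\cC).
\]
At $s=t^\rho$, the part of $\cT$ of weight $1$ is $T\cP$. By Lemma \ref{lembundle}, its part of weight $y^{-1}$ is $\cN^\vee$. The fixed part of the virtual tangent bundle is therefore $T\cP-\cN$.

A virtual class depends only on the scheme and on the K-theory class of the obstruction theory \cite{Si}. So the virtual class of the fixed locus pushes forward to the Euler class of $\cN$. By virtual Riemann--Roch \cite{FG}, its contribution is $\int_\cP\cc(\cT)$. Here the factors of $\cc(\cN^\vee)$ which vanish at $\xi=0$ account for the Euler class of $\cN$ divided by its Todd class.
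\end{proof}

\subsection{Universal series}
Given a chamber, let $\epsilon_{ij}=1$ if $s_i\gg s_j$ and $\epsilon_{ij}=-1$ if $s_j\gg s_i$. Let $[x_j/x_i]$ denote $x_j/x_i$ if $i<j$ and $px_j/x_i$ if $i>j$. The following is proved in the appendix.

\begin{proposition}\label{propuniv}
There are series $A,B_i,E_i\in1+p\cR[[p]]$, and a power series $I(s;x)$ in $x_2/x_1,\dots,x_r/x_{r-1},px_1/x_r$ with coefficients in $\cR$ and leading term $1$, such that for every curve and every tuple
\[
Z(s)=A(s)^{g-1}\prod_iB_i(s)^{d_i}\prod_{c\in S}I(k_cs;x_c),\qquad Z_i(s)=E_i(s)Z(s).
\]
Here $k_cs$ has $s_i$ in position $k_c(i)$. In any chamber $A$ tends to $\eta^{-r}$, the series $E_i$ tends to a series $E_\infty$ independent of $i$ and of the chamber, and
\begin{equation}\label{eqlimit}
I(s;x)\longrightarrow\Exp\Big(\frac b{1-p}\sum_{i\ne j}y^{-\epsilon_{ij}/2}[x_j/x_i]\Big).
\end{equation}
\end{proposition}

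Tensoring all the $L_i$ by $\cO(-jc/r)$ changes neither $\cP$ nor $\cT$. If $k_c$ is the identity, it lowers $d_1,\dots,d_j$ by one and rotates the labels at $c$. Hence
\begin{equation}\label{eqrot}
B_1(s)\cdots B_j(s)\,I(s;x)=I(\pi^js;\pi^jx).
\end{equation}
In particular $B_1\cdots B_r=1$.

\subsection{Cancellation of poles}
In the next lemma, and in sections \ref{sectwo} and \ref{secthree}, we take $z_0=1$ and regard the $x_{c,i}$ as independent.

\begin{lemma}\label{lemreg}
Let $\beta$ be a class such that $\beta-\sum\lambda_i[L_i]$ is the class of a torsion sheaf for only finitely many $\lambda\in\Z^r$. Then the coefficients of $z^\beta$ in
\[
\sum_{\lambda\in\Z^r}z^\lambda\,\Pi_\lambda(s)Z(sq^\lambda)\qquad\text{and}\qquad\sum_{\lambda\in\Z^r}z^\lambda\,\Pi_\lambda(s)\sum_is_iq^{\lambda_i}Z_i(sq^\lambda)
\]
are regular at $s=(1,\dots,1)$.
\end{lemma}

\begin{proof}
Let $\cE=\bigoplus L_i$. Consider graded submodules $\cF=\bigoplus w^kF_k\subset\cE[w^{\pm1}]$ with $F_k=0$ for $k\ll0$ and $F_k=\cE$ for $k\gg0$. For fixed classes $[F_k]$ they form a flag Quot scheme $H$, which is projective \cite{OS}. It is a fibre of the map from the smooth stack of flags of subsheaves to the smooth stack of bundles on $\cC$. So it has a perfect obstruction theory, of class $\sum_k\chi(F_k/F_{k-1},\cE/F_k)$. This is the part of \eqref{eqT} of degree zero in $q$.

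The torus with coordinates $s$ acts on $H$. Its fixed points are the modules $\bigoplus w^{\lambda_i}G_i$, and the fixed loci are smooth of the expected dimension. Every nonempty $H$ has a fixed point, so only finitely many $H$ have degree $\beta$.

Form the equivariant class $\cc(\cT)$ on $H$, treating only the powers of $q$ as weights $v$ and including the $\log s_i$ in the Chern roots $\xi$. Its integral over $[H]^{\rm vir}$ is a power series in the $\log s_i$. By virtual localization \cite{GP}, the sum of these integrals is the first coefficient. For the second, insert $\operatorname{ch}(\cF_0^\vee|_o)$.
\end{proof}

\section{A formula for the vertex function}\label{secmain}

\noindent
We now identify the series $I$, $A$ and $B_i$, and prove Theorem \ref{thmmain}. For $\lambda\in\Z^r$ set
\[
\psi_\lambda(x)=m_\lambda(s)\,x^\lambda I(sq^\lambda;x).
\]
Let $\psi_\lambda^*$ and $\phi_\lambda^*$ be obtained from $\psi_\lambda$ and $\phi_\lambda$ by substituting $(\bar\lambda,\bar s,x^*)$ for $(\lambda,s,x)$.

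\subsection{Two marked points}\label{sectwo}
Take $\Sigma=\PP^1$, $S=\{0,\infty\}$ and
\[
L_i=\cO\Big(\frac{i-1}r\,0+\frac{r-i}r\,\infty\Big).
\]
Use the variables $x$ at $0$ and $x'^*$ at $\infty$. Then $\Pi_\lambda=1$, $z^\lambda=(x/x')^\lambda$, and $Z(s)=A(s)^{-1}I(s;x)I(\bar s;x'^*)$. By \eqref{eqlimit} and \eqref{eqeta}, the limit of $Z$ in any chamber becomes, at $x'=x$,
\begin{equation}\label{eqW}
W(x)=\eta^r\Exp\Big(\frac{b\,(y^{1/2}+y^{-1/2})}{1-p}\sum_{i\ne j}[x_j/x_i]\Big)=\eta^r\,W_0\,\frac{\Delta_0}{\Delta}.
\end{equation}
For a family $h=(h_\lambda)_{\lambda\in\Z^r}$ in $\FF[[p]]$, define a kernel and an operator on $\cX[[p]]$ by
\[
\cZ[h]=\sum_{\lambda\in\Z^r}h_\lambda\,(x/x')^\lambda Z(sq^\lambda),\qquad (\hat hF)(x)=\CT_{x'}\big(\cZ[h]\,F(x')/W(x')\big).
\]
Every coefficient of $\cZ[h]$ is a finite sum. Indeed, setting $x'=x$ turns a monomial of $\cZ[h]$ into a monomial in $x_2/x_1,\dots,px_1/x_r$, which has only finitely many factorizations.

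\begin{proposition}\label{proptwo}
We have $\CT(\psi_\lambda\psi^*_{\lambda'}/W)=\delta_{\lambda\lambda'}\,\nn_\lambda(s)A(sq^\lambda)$. Moreover $\psi_\lambda$ is an eigenfunction of $D_s$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemreg}, the coefficients of $\cZ[1]$ have no pole along $s_i=s_j$. Replacing $s$ by $sq^\mu$ multiplies $\cZ[1]$ by a monomial, so they have no poles at all. They lie in $\cR$, so they are constant and may be computed in a chamber. With $\delta(x)=\sum_\lambda x^\lambda$ we get $\cZ[1]=\delta(x/x')W(x')$, so $\hat1$ is the identity. Explicitly,
\[
F=\sum_\lambda\psi_\lambda\,\frac{\CT(F\psi_\lambda^*/W)}{\nn_\lambda(s)A(sq^\lambda)}\qquad\text{for all }F\in\cX[[p]].
\]
Expansions in the $\psi_\lambda$ are unique, by triangularity. This proves the first claim, and shows that $\hat h\psi_\lambda=h_\lambda\psi_\lambda$ for every $h$.

Now take $h_\lambda=\sum_is_iq^{\lambda_i}E_i(sq^\lambda)$. In the same way, each coefficient of $\cZ[h]$ is a Laurent polynomial. It lies in $\sum_is_i\cR$, so it grows at most like $\max|s_i|$ in each chamber, and hence it is linear in $s$. The coefficient of $s_i$ may be computed in a chamber where $s_i$ is largest. If $I_i$ is the limit \eqref{eqlimit} in such a chamber, we obtain
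\[
\hat h=E_\infty\sum_is_i\,\frac{I_i}{T_iI_i}\,T_i .
\]
Finally,
\[
\frac{I_i}{T_iI_i}=\Exp\Big(\sum_{j\ne i}\frac{(1-t^{-1})[x_j/x_i]+(1-t)[x_i/x_j]}{1-p}\Big)=t^{i-r}\prod_{j\ne i}\frac{\theta(tx_i/x_j)}{\theta(x_i/x_j)}.
\]
Thus $\hat h=E_\infty D_s$.
\end{proof}

It follows that $I=f$ at $p=0$. It also follows that for some $\ee(s)\in1+p\FF[[p]]$,
\begin{equation}\label{eqpsi}
\psi_\lambda=\ee(sq^\lambda)\sum_\mu u_\mu(sq^\lambda)\,\phi_{\lambda+\mu}.
\end{equation}

\subsection{Three marked points}\label{secthree}
The key step is that $\ee(s)$ does not depend on $s$. Fix $0<a<r$. Let $H_a$ be the divisor $s_a=s_{a+1}$, and let $\tau$ be the transposition $(a,a+1)$. Call a family $h$ \emph{regular} if no coefficient of $\cZ[h]$ has a pole along $H_a$. We have seen that families independent of $\lambda$ and $s$ are regular.

\begin{lemma}\label{lemlead}
Let $h$ be regular, with $h\equiv p^kh'$ modulo $p^{k+1}$ for a family $h'$ in $\FF$. Then each $h'_\lambda$ is regular along $H_a$, and $h'_\lambda=h'_{\tau\lambda}$ on $H_a$.
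\end{lemma}

\begin{proof}
The coefficient of $p^k$ in $\hat h$ is an operator with eigenvectors $x^\lambda f(sq^\lambda;x)$ and eigenvalues $h'_\lambda$. Its matrix in the monomials is triangular and regular along $H_a$. The $h'_\lambda$ are its diagonal entries, so they are regular.

Suppose that $d=\lambda_a-\lambda_{a+1}>0$. Pass to the subquotient spanned by the monomials $x^\lambda(x_{a+1}/x_a)^j$, $0\le j\le d$, the last of which is $x^{\tau\lambda}$. By \eqref{eqrank2}, the coordinates of $x^\lambda f(sq^\lambda;x)$ are regular along $H_a$ for $j<d$, and the last one has a simple pole. Taking the residue of the eigenvalue equation gives $h'_\lambda=h'_{\tau\lambda}$ on $H_a$.
\end{proof}

\begin{proposition}\label{propthree}
The series $\ee(s)$ equals the constant $\ee$ of \eqref{eqC}.
\end{proposition}

\begin{proof}
Add a third marked point $c$ to the curve of section \ref{sectwo}, with variables $x''$, and tensor $L_i$ by $\cO(\frac{i-1}rc)$. By \eqref{eqPi} and Proposition \ref{propuniv}, the first sum in Lemma \ref{lemreg} is now $\cZ[h]$ with $h_\lambda=\psi_\lambda(x'')$. The finiteness hypothesis holds as before. So this family is regular, coefficient by coefficient in $x''$. By Lemma \ref{lemlead} with $k=0$, each $\phi_\nu$ is regular along $H_a$, and $\phi_\nu=\phi_{\tau\nu}$ on $H_a$.

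Let $\ev:\cM\to\FF$ be the linear functional with $\ev(\phi_\nu)=1$ for all $\nu$. We claim that $\ev(F)$ is regular along $H_a$ whenever all the coefficients of $F\in\cM$ are. To see this, use the basis of $\cM$ formed by
\[
\phi_\nu\quad(\nu_a\le\nu_{a+1}),\qquad\frac{\phi_\nu-\phi_{\tau\nu}}{s_a-s_{a+1}}\quad(\nu_a>\nu_{a+1}).
\]
These series are regular along $H_a$. Their leading coefficients are units there, because $m_\nu$ is a unit in the first case and has a simple zero in the second. By triangularity $F$ has regular coordinates in this basis. On the basis $\ev$ takes the values $1$ and $0$, and the claim follows.

The coefficient of a monomial in $x,x',p$ in $\cZ[h]$ is an element of $\cM$ in the variables $x''$. Applying $\ev$ to it and using \eqref{eqpsi}, we find that the family $\ee(sq^\lambda)$ is regular. This holds for every $a$.

Next we locate the possible poles of $\ee(s)$. Write
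\[
I(s;x)=\sum_\mu v_\mu(s)\,x^\mu f(sq^\mu;x),\qquad v_\mu=\ee(s)\,u_\mu\,m_\mu .
\]
Since $I$ and $f$ have coefficients in $\cR$, so do the $v_\mu$, by triangular elimination. Now $\ee(s)=\sum_\mu v_\mu/m_\mu$, and the sum is finite at each order in $p$. So the coefficients of $\ee(s)$ have finite limits in every chamber. Their poles lie on the divisors $s_i\in q^\Z s_j$, and on the divisors $ts_i\in q^\Z s_j$ with $i>j$.

Suppose that $\ee(s)$ is independent of $s$ modulo $p^k$, and let $\ee_k(s)$ be the next coefficient. Subtract the constant terms and apply Lemma \ref{lemlead}. On each divisor $s_a=q^ls_{a+1}$, the function $\ee_k(s)$ is regular and equals $\ee_k(\tau s)$. There are infinitely many such divisors, so $\ee_k(s)=\ee_k(\tau s)$ identically. Hence $\ee_k$ is symmetric, and so it is regular along all divisors $s_i\in q^\Z s_j$. By symmetry, a pole along $ts_i=q^ls_j$ with $i>j$ would force one along $ts_j=q^ls_i$, which is excluded. So $\ee_k$ is a Laurent polynomial, and therefore constant.

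To find the constant, pass to the chamber $s_1\gg\dots\gg s_r$. There $1/m_\mu$ tends to $y^{\sum i\mu_i}$, and $\sum v_\mu x^\mu$ tends to the limit of $I/f$, which is $\Exp\big(\frac{bp}{1-p}\sum_{i\neq j} y^{-\epsilon_{ij}/2}x_j/x_i\big)$. Setting $x_i=y^i$ gives $\ee$.
\end{proof}

\subsection{The general curve}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Define a bilinear form on $\cM$ by $(\phi_\nu,\phi_{\nu'})=\delta_{\nu\nu'}\nn_\nu$. Proposition \ref{proptwo} at $p=0$ says that $\CT(F\phi_\nu^*/W_0)=(F,\phi_\nu)$ for $F\in\cM$. By Proposition \ref{propthree} and the symmetry in Lemma \ref{lemu},
\begin{equation}\label{eqstar}
\psi_\lambda^*=\ee\sum_\mu u_\mu(sq^\lambda)\,\phi^*_{\lambda+\mu},
\end{equation}
with the same coefficients as in \eqref{eqpsi}. Using \eqref{eqW}, we may therefore rewrite Proposition \ref{proptwo} as
\[
\eta^{-r}\Big(\frac\Delta{\Delta_0}\psi_\lambda,\psi_{\lambda'}\Big)=\delta_{\lambda\lambda'}\,\nn_\lambda(s)A(sq^\lambda).
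\]
At each order in $p$, both arguments on the left are finite combinations of the $\phi_\nu$ with coefficients regular at $s=t^\rho$. Now set $s=t^\rho$, and take $\lambda,\lambda'$ dominant with $|\lambda|=|\lambda'|$. Then $\psi_\lambda=C_{\lambda,0}P_\lambda$. By \eqref{eqnorm0}, the $P_\lambda$ are orthogonal and
\begin{equation}\label{eqA}
\nn_\lambda(s)A(sq^\lambda)=C_{\lambda,0}^2\,\langle P_\lambda,P_\lambda\rangle .
\end{equation}
Since $\CT I(s;x)=\ee\,\iota(s)$, the constant term of \eqref{eqrot} gives $B_1(s)\cdots B_j(s)=\iota(\pi^js)/\iota(s)$ for generic $s$. Hence, at $s=t^\rho$,
\begin{equation}\label{eqB}
p^{\varpi_j(\lambda)}\,\frac{m_{\pi^j\lambda}(\pi^js)}{m_\lambda(s)}\,(B_1\cdots B_j)(sq^\lambda)=\frac{C_{\lambda,j}}{C_{\lambda,0}}.
\end{equation}
For a chain we have $z^\lambda=\prod_{j>0}p^{\ell_j\varpi_j(\lambda)}\prod_cx_c^\lambda$, and \eqref{eqPi} reads
\[
\Pi_\lambda=\nn_\lambda^{\,g-1}\,m_\lambda^{\,n}\prod_{j>0}\big(m_{\pi^j\lambda}(\pi^js)/m_\lambda(s)\big)^{\ell_j}.
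\]
Substitute Proposition \ref{propuniv}, \eqref{eqA} and \eqref{eqB} into Proposition \ref{proploc}. The result is \eqref{eqmain}.
\end{proof}

\begin{remark}
In \cite{GRR} the structure constants of the index are normalized by a residue of the analytically continued eigenfunctions. We have not compared this prescription with \eqref{eqC} for $r\ge3$.
\end{remark}

\section{Mirror symmetry for Hitchin systems}\label{secmirror}

\noindent
From now on $r=2$. We write $x$ for $(x,x^{-1})$ and $\nu$ for $\nu_1-\nu_2$. The uniformizing chain has $\ell_0=0$ and $\ell_1=2g-2+n$.

\subsection{The pair of pants}
Put $v=(p/y)^{1/2}x''$. By the identity $\Gamma(u)\Gamma(pq/u)=1$, the factor of $\mathcal I_\Upsilon$ at a vertex is
\[
K(x,x',x'')=\prod_{\pm,\pm}\frac{\Gamma(vx^{\pm1}x'^{\pm1})}{\Gamma(tvx^{\pm1}x'^{\pm1})}.
\]

\begin{proposition}\label{proppants}
$V_{0,3}=\eta K$.
\end{proposition}

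\begin{proof}
Ruijsenaars' kernel identity \cite{Ru} states that $\prod_{i,j}\Gamma(x_ix'_j)/\Gamma(tx_ix'_j)$ has the same image under the Ruijsenaars operators in $x$ and in $x'$. The eigenvalues of the $P_\lambda$ are distinct, and $K$ is symmetric in its three arguments. Therefore
\[
\eta K=\sum_\lambda\kappa_\lambda\,\frac{P_\lambda(x)P_\lambda(x')}{\langle P_\lambda,P_\lambda\rangle}\,F_\lambda,\qquad F_\lambda=C_{\lambda,1}P_\lambda(x''),
\]
for some $\kappa_\lambda\in\KK((p))$. By Theorem \ref{thmmain}, we must show that $\kappa_\lambda=1$.

Both $K$ and $F_\lambda$ are power series in $v$ and $p/v$. For the rest of the proof we expand them in $p$ with $v$ fixed, so that the coefficients are Laurent series in $v$. Take $q,t\in(0,1)$ algebraically independent. For a Laurent series $\sum c_kv^k$, put $\Lim\sum c_kv^k=\lim_{k\to\infty}(c_k+c_{k+1})$. We apply $\Lim$ to each coefficient of $p$, and note that it is unchanged by multiplication by $v$.

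By \eqref{eqrot}, $F_\lambda$ is the value of $\psi_\lambda^*$ at $s=t^\rho$ and $x=p^{-1/2}/x''$. At this point \eqref{eqrank2} gives
\[
\phi_\nu^*=\sum_{j\ge0}\frac{(t;q)_j\,(t^2;q)_{\nu+j}}{(q;q)_j\,(qt;q)_{\nu+j}}\,v^{\nu+2j},\qquad\Lim\phi_\nu^*=\varkappa:=\frac{(t;q)_\infty(t^2;q)_\infty}{(q;q)_\infty(qt;q)_\infty},
\]
for all $\nu\in\Z$. Since $\sum u_\mu=1$ and $\ee=\eta$, formula \eqref{eqstar} shows that $\Lim F_\lambda=\eta\varkappa$.

On the other side, $K=K_0K_+$, where $K_0$ is Macdonald's Cauchy kernel and
\[
K_+=\Exp\Big(\frac{bp}{1-p}\,(y^{1/2}v+y^{-1/2}v^{-1})(x+x^{-1})(x'+x'^{-1})\Big).
\]
Pair in the variable $x'$. The Cauchy identity \cite[VI.4, VI.6]{Mac} and \eqref{eqnorm0} give $\langle K_0,P_\nu^0\rangle_0=\phi_\nu^*\,P^0_\nu(x)$. Hence $\Lim\langle K_0,G\rangle_0=\varkappa\,G(x)$ for every symmetric Laurent polynomial $G$. The coefficients of $K_+$ are Laurent polynomials, and by \eqref{eqeta} its value at $v=1$, $x'=x$ is $\eta^2\Delta_0/\Delta$. So
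\[
\Lim\langle\eta K,P_\lambda\rangle=\eta^{-1}\Lim\Big\langle K_0,\ K_+\frac\Delta{\Delta_0}P_\lambda\Big\rangle_0=\eta\varkappa\,P_\lambda(x).
\]
The left side is $\kappa_\lambda P_\lambda(x)\Lim F_\lambda$, so $\kappa_\lambda=1$.
\end{proof}

\begin{example}
In Proposition \ref{proploc}, the only term of order $p^{1/2}$ in $V_{0,3}$ has $\lambda=1$, and $\Pi_1=\{t^{-1}\}_{-1}=b$. It equals $b\,p^{1/2}(x+x^{-1})(x'+x'^{-1})(x''+x''^{-1})$, which is the first nonconstant term of $K$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmindex}]
By Theorem \ref{thmmain} and orthogonality, $V_{g,n}$ is obtained by placing $V_{0,3}$ at each vertex of $\Upsilon$ and pairing along the internal edges. Each of the $2g-2+n$ vertices contributes $\eta K$. Each of the $3g-3+n$ edges contributes the measure $\eta^{-1}\gamma\Delta/\int\gamma_0\Delta_0$. The total power of $\eta$ is $1-g$.
\end{proof}

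\subsection{The elliptic arrangement}
The cohomological vertex function is
\[
V^{\rm coh}_{g,n}=\sum_\beta z^\beta(-1)^{\rk\cT}\int_{[QM_\beta]^{\rm vir}}1 .
\]
The virtual dimension is zero, so it depends only on $\hbar=c_1(t)/c_1(q)$. Comparing localization formulas shows that, for irrational $\hbar$, it is the coefficientwise limit of $V_{g,n}$ as $q\to1$ with $t=q^\hbar$.

\begin{proof}[Proof of Theorem \ref{thmmirror}]
In this limit $b$ and all its Adams operations tend to $\hbar$. So, coefficient by coefficient in $p^{1/2}$,
\begin{gather*}
\eta\to(p;p)_\infty^{-2\hbar},\qquad\Delta/\Delta_0\to\big((px^2;p)_\infty(px^{-2};p)_\infty\big)^{2\hbar},\\
K\to\prod_{\pm,\pm}\theta\big(p^{1/2}xx'^{\pm1}x''^{\pm1}\big)^{-\hbar}.
\end{gather*}
The normalized moments of the $q$-ultraspherical weight $\Delta_0$ tend to those of $|1-x^2|^{2\hbar}$, whose total mass is $\binom{2\hbar}\hbar$. Each coefficient in Theorem \ref{thmindex} involves finitely many moments, so the formula follows.
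\end{proof}

Under $x\mapsto px$, the function $\theta(x^2)\theta(x^{-2})$ is multiplied by $p^{-4}x^{-8}$, and $\prod_{\pm,\pm}\theta(p^{1/2}xx'^{\pm1}x''^{\pm1})$ is multiplied by $p^{-2}x^{-4}$. Every internal edge has two ends, so $Y$ descends to $(\C^*/p^\Z)^N$, as claimed in the introduction.

Let $\MM^\vee$ be the complement of the zeros of the theta functions in $Y$. As $p$ and the $x_c$ vary, these spaces form a \emph{mirror family}, and $Y^\hbar$ defines a local system of rank one on each. The torus $|x_e|=1$, cut along $x_e=\pm1$, is a twisted cycle. So, up to its explicit prefactor, $V_{g,n}^{\rm coh}$ satisfies the Picard--Fuchs equations of the form $Y^\hbar\prod dx_e/x_e$. In particular it converges for small $p$, solves a differential system of finite rank, and continues analytically over the locus where the family is topologically locally trivial.

\begin{remark}
As in \cite{MS}, the dimension of the mirror is half that of the symplectic variety, here the $SL_2$ Hitchin space. The coefficient of $p^{1/2}$ in $\log Y$ is $\sum_v\sum x_v^{\pm1}x_v'^{\pm1}x_v''^{\pm1}$. It resembles the graph potentials of Belmans, Galkin and Mukhopadhyay \cite{BGM}, which have four of these eight monomials at each vertex and were proposed as mirrors of moduli spaces of rank two bundles.
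\end{remark}

\begin{remark}
The left side of Theorem \ref{thmindex} does not involve $\Upsilon$. This gives a geometric reason for the invariance of $\mathcal I_\Upsilon$ under changes of the graph, which was proved analytically by van de Bult \cite{vdB}.
\end{remark}

\appendix
\section{Construction of the universal series}

\noindent
Here we prove Proposition \ref{propuniv}.

\subsection{Factorization}
To any given order we may assume that $\mathsf D_{il}=0$ for $l\ge l_0$. By \eqref{eqT}, $\cT(s)$ is then a fixed combination, with coefficients in $\Z[q^{\pm1},s^{\pm1}]$, of the classes $\chi(G_{ik},G_{jl})$ with $k,l\le l_0$. Fix the fractional parts of the divisors $\mathsf D_{il}$. Each of these classes is $R\Gamma(\Sigma,M_\nu\otimes\cO(\mathsf D_\nu))$, where $\nu=(i,k,j,l)$ and $\mathsf D_\nu$ is a fixed integer combination of the universal divisors on $\Sigma$. The line bundle $M_\nu$ has degree $d_j-d_i+\sum_c\epsilon_{\nu,c}$, and the integer $\epsilon_{\nu,c}$ depends only on $k_c$ and on the fractional parts at $c$.

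We argue as in \cite{EGL}. Pull back the integral over a product of symmetric powers to a power of $\Sigma$, and apply Grothendieck--Riemann--Roch. The ranks of the classes contribute a factor which is the exponential of a linear function of $g-1$, the $\deg M_\nu$ and the degrees of the divisors. The rest of the integrand is a universal polynomial in diagonals and in pullbacks of $c_1(\omega_\Sigma)$ and $c_1(M_\nu)$. So its integral is a universal polynomial in $\deg\omega_\Sigma$ and the $\deg M_\nu$.

This holds for disconnected curves too, and the generating series over the degrees of the divisors is multiplicative under disjoint union. Hence the series has the form $X^{g-1}\prod_\nu X_\nu^{\deg M_\nu}$, where $X$ and the $X_\nu$ are universal series in $p$. The sum over fractional parts now factors as a product over $c\in S$. This gives the formula for $Z$, and the dependence on $k_c$ follows by relabelling the $L_i$.

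An insertion of $\operatorname{ch}(G_{ik}^\vee|_o)$ is treated in the same way, with one more line bundle $\cO(o)$. It multiplies $Z$ by a universal series in $p$, which gives the formula for $Z_i$. Each of $A,B_i,E_i,I$ is a ratio of series $Z$ or $Z_i$ for $\Sigma=\PP^1$, so its coefficients lie in $\cR$. The same argument applies to a single line bundle on $\cC$ in place of a tuple.

\subsection{Limits}
Let $\beta_j=\sum_k[L_j/G_{jk}]$, and let $(\ ,\ )$ now denote the symmetrized Euler form of $\cC$. The part of $\cT(s)$ of $s$-weight $s_i/s_j$ has rank $\chi(L_i,\beta_j)-\chi(\beta_i,L_j)$. In a chamber, each of its Chern roots contributes $y^{\epsilon_{ij}/2}$. So $Z$ tends to the product over $j$ of the series $Z(L_j)$ of the single line bundle $L_j$, after the substitution
\begin{equation}\label{eqsub}
z^{\beta_j}\mapsto z^{\beta_j}\,y^{\sum_{i\ne j}\epsilon_{ij}(L_i,\beta_j)/2}.
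\end{equation}
This substitution fixes $p$. Hence $E_i$ tends to the corresponding series $E_\infty$ for a single line bundle.

It remains to compute $Z(L_j)$ for $\cC=\PP^1$ and for $\cC=[\PP^1/\mu_r]$. We take all $d_i=0$ and all $k_c$ equal to the identity. The coefficients of $Z(L_j)$ are the genera
\[
y^{\dim/2}\sum_k(-y)^{-k}\chi(\Omega^k)
\]
of components of the Hilbert scheme of points of $\cC\times\mathbb A^1$. These components are smooth, and proper over symmetric powers of $\mathbb A^1$. Let $\C^*$ rotate $\cC$. The equivariant genus is a Laurent polynomial in the new parameter. By localization it has finite limits at $0$ and $\infty$, so it equals either limit.

The fixed components of the rotation are products $\prod_Q\Sym^{n_Q}\mathbb A^1$, where $Q$ runs over the sheaves $L_j/L_j(-kc/r)$ with $c\in\{0,\infty\}$ and $k\ge1$. For $\cC=\PP^1$ only multiples $k$ of $r$ occur. Let $\zeta$ be the coordinate at $c$ on the cover $\PP^1$. The tangent space at the ideal $(\zeta^k,w)$ is spanned by the $\mu_r$-invariant monomials among $\zeta^{l-k}$ and $\zeta^lw^{-1}$, $0\le l<k$. Positive and negative powers of $\zeta$ are equal in number, except that there is one extra negative power when $r$ divides $k$. The base $\Sym^l\mathbb A^1$ contributes $\{1\}_l$, and $\sum_l\{1\}_l\,u^l=\Exp(bu)$ by the $q$-binomial theorem. Therefore
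\[
Z(L_j)=\Exp\Big(b\,(y^{1/2}+y^{-1/2})\frac p{1-p}+b\sum_{Q\,:\,r\nmid k}z^{[Q]}\Big).
\]
The first term gives $\eta$, so $A^{-1}$ tends to $\eta^r$. In the second term, let $i\equiv j-k$ modulo $r$. Then $z^{[Q]}=p^{\lfloor k/r\rfloor}[x_{c,j}/x_{c,i}]$ and $(L_l,Q)=\delta_{lj}-\delta_{li}$. So \eqref{eqsub} multiplies $z^{[Q]}$ by $y^{-\epsilon_{ij}/2}$, and we obtain \eqref{eqlimit}. \qed

\end{document}
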